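\documentclass[12pt, a4paper, reqno]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}


\begin{document}

\title[Explicit limit cycles of quadratic systems]{Explicit limit
cycles of quadratic systems\\ and invariant algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a real planar quadratic differential system with a
Liouvillian first integral has no limit cycles. As an application,
every limit cycle of a quadratic system that can be described with
elementary functions and quadratures is algebraic. With this meaning
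of the word explicit, this answers in the negative a question of
Benterki and Llibre, and shows that three is the lowest degree of a
polynomial system with an explicit non-algebraic limit cycle.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

A limit cycle of a planar differential system is an isolated periodic
orbit. Limit cycles model self-sustained oscillations, and only in
exceptional cases can they be written down. The classical exceptions
are the algebraic limit cycles, that is, those contained in an
algebraic curve. The limit cycle of the van der Pol equation is not of
this kind~\cite{Oda}.

The first polynomial systems with an explicit non-algebraic limit
cycle were found by Gasull, Giacomini and Torregrosa~\cite{GGT} and by
Gin\'e and Grau~\cite{GinGra}, and had degree at least five. In 2012
Benterki and Llibre~\cite{BL} lowered the degree to three and asked
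whether degree two is possible. See~\cite{LZ} for a survey of the
subject. In this paper we study their question. Thus we consider
\emph{quadratic systems}
\begin{equation}\label{sys}
\left\{
\begin{array}{ccl}
x'&=&P(x,y),\\
y'&=&Q(x,y),
\end{array}
\right.
\end{equation}
where $P$ and $Q$ are real polynomials of degree at most two.

Recall that a function is \emph{Liouvillian} if it is obtained from
$\C(x,y)$ by adjoining, finitely many times, algebraic functions,
primitives of closed $1$-forms, and exponentials~\cite{Sin}. As
suggested by the last remark of~\cite{GGT}, we use the following
notion.

\vspace{0.2cm}

\noindent{\bf Definition.} A limit cycle is {\it explicit} if one of
its arcs lies in the zero set of a non-zero Liouvillian function that
is analytic near that arc.

\vspace{0.2cm}

Let us give two examples. The unit circle is an algebraic, and hence
explicit, limit cycle of the quadratic system
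\[
x'=-y(x+2)-(x^2+y^2-1),\qquad y'=x(x+2).
\]
The cubic system of~\cite{BL},
\[
x'=x+(y-x)(x^2-xy+y^2),\qquad y'=y-(y+x)(x^2-xy+y^2),
\]
has an explicit non-algebraic limit cycle, which in polar coordinates
is
\[
r^2=2\int_\varphi^\infty\frac{e^{2(\varphi-s)}}{1-\sin s\cos s}\,ds .
\]
This cubic system is integrable by quadratures. Our main result says
that, in degree two, integrability by quadratures excludes limit
cycles of any kind.

\begin{theorem}\label{t:main}
A quadratic system with a non-constant Liouvillian first integral has
no limit cycles.
\end{theorem}

In particular this holds for quadratic systems with a Darboux first
integral or a Darboux integrating factor. Complex curves, complex
exponents and exponential factors are allowed, and nothing is assumed
on the degrees of the curves or on the critical points.

The closest earlier result that we know is due to Coll, Ferragut and
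Llibre~\cite[Thm 3]{CFL}: a quadratic system with a \emph{polynomial}
inverse integrating factor has no limit cycles. It was also known that
quadratic systems with an algebraic limit cycle of degree two or four
have no Liouvillian first integral~\cite{CGG2}; see also~\cite{LV} for
degree two. Theorem~\ref{t:main} contains these results, and its proof
does not use them. It gives the following answer to the question
of~\cite{BL}.

\begin{theorem}\label{t:exp}
Every explicit limit cycle of a quadratic system is algebraic.
\end{theorem}

We remark that limit cycles given by non-Liouvillian special functions
are outside our definition, and we make no claim about them.

Our method comes from the work of Gasull and Giacomini~\cite{GG} on
the traveling waves of the Fisher-Kolmogorov equation. They turn a
question on explicit solutions into one on invariant algebraic curves
of unknown degree. Then they compute the cofactor of the curve in two
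ways, from the terms of highest degree and from the eigenvalues at a
critical point, and compare the results. We apply this comparison
simultaneously to all the curves that appear in an integrating factor.
The values of cofactors at critical points were studied
in~\cite{CGG}. The limit cycle provides one more point where cofactors
are known, its time average. This point was used
in~\cite{GG23,CL}, and Bezout and index arguments similar to ours
appear in the work of Cao and Llibre~\cite{CL} on nested algebraic
limit cycles.

\section{Proof of Theorem~\ref{t:main}}

In this section we restate Theorem~\ref{t:main} in terms of cofactors.
Write
\[
X=P\partial_x+Q\partial_y,\qquad T=\operatorname{div}X,\qquad
\omega=P\,dy-Q\,dx .
\]
A non-constant polynomial $f\in\C[x,y]$ is \emph{invariant} if
$Xf=K_ff$ for a polynomial $K_f$, its \emph{cofactor}, which has
degree at most one. From now on, a \emph{curve} is an irreducible
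invariant polynomial, up to a constant factor, or its zero set. A bar
denotes conjugation of the coefficients, and a curve $f$ is
\emph{real} if $f$ and $\bar f$ are the same curve.

We call \emph{Darboux form} a closed rational $1$-form $\eta$ such
that $\eta(X)$ is a polynomial of degree at most one, the
\emph{cofactor} of $\eta$. Like every closed rational $1$-form on
$\C^2$, it can be written as
\begin{equation}\label{eta}
\eta=\sum_j\alpha_j\frac{df_j}{f_j}+dG,
\end{equation}
with distinct irreducible polynomials $f_j$, \emph{residues}
$\alpha_j\in\C\setminus\{0\}$, and a rational function $G$. The $f_j$
and the poles of $G$ are invariant, because otherwise $\eta(X)$ would
have a pole. Hence $XG$ is also a polynomial of degree at most one. We
say that $\eta$ is \emph{real} if $\bar\eta=\eta$.

The following result is proved in Section~\ref{se:curves}.

\begin{theorem}\label{t:cof}
If system~\eqref{sys} has a limit cycle, then no Darboux form has
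cofactor $T$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Singer's theorem~\cite{Sin}, see also~\cite{Chr}, a polynomial
system with a Liouvillian first integral has an integrating factor
$\exp(-\int\eta)$, where $\eta$ is a closed rational $1$-form. This
means that $\eta(X)=T$. By Theorem~\ref{t:cof} there are no limit
cycles.
\end{proof}

\section{Proof of Theorem~\ref{t:exp} and another consequence}

\begin{proof}[Proof of Theorem~\ref{t:exp}]
By \cite[Thm 1]{Sin}, if a non-zero Liouvillian function is analytic
near an arc of a solution of a polynomial system and vanishes on it,
then either the arc lies in an algebraic curve or the system has a
Liouvillian first integral. For an arc of a limit cycle
of~\eqref{sys}, Theorem~\ref{t:main} excludes the second possibility.
So a non-zero polynomial vanishes on the arc and, by analyticity, on
the whole limit cycle.
\end{proof}

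\begin{corollary}
A quadratic system with a limit cycle has at most two irreducible
invariant algebraic curves in $\C^2$.
\end{corollary}

\begin{proof}
Take three curves. If their cofactors are linearly dependent, some
product $f_1^{\alpha_1}f_2^{\alpha_2}f_3^{\alpha_3}$ is a non-constant
first integral, against Theorem~\ref{t:main}. Otherwise $T$ is a
linear combination of the cofactors, against Theorem~\ref{t:cof}.
\end{proof}

This bound is attained. The system $w'=w(\lambda+aw+b\bar w)$, with
$w=x+iy$, has the invariant lines $x\pm iy=0$. When $\im(ab)\ne0$ it
has a non-degenerate Hopf bifurcation at $\lambda=i$.

\section{Invariant algebraic curves for quadratic systems with a
limit cycle}\label{se:curves}

In this section we prove Theorem~\ref{t:cof}, and we always assume
that \eqref{sys} has a limit cycle. Affine systems have none, so $X$
has degree two and $P,Q$ are coprime. Thus there are at most four
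critical points in $\C^2$, counted with multiplicity, and no three of
them are collinear.

\subsection{Preliminary results}

We use some classical facts~\cite{Cop66}. A periodic orbit $\gamma$ of
a quadratic system bounds a convex open set $\Omega$. This set
contains exactly one critical point $O$, and the eigenvalues at $O$
are not real. On a line, the normal component of $X$ is a polynomial
of degree at most two, whose zeros are the \emph{contact points}. If a
real line meets $\Omega$, this polynomial has opposite signs at the
two ends of the chord. Hence:
\begin{equation}\label{contact}
\text{\it every chord of $\Omega$ has exactly one contact point, and
it is simple.}
\end{equation}

In particular the polar angle at $O$ has non-zero derivative on
$\overline\Omega\setminus\{O\}$, and the return map $\Pi$ is analytic
on each closed segment from $O$ to $\gamma$. If $\gamma$ is a limit
cycle, $\Pi$ has finitely many fixed points. So $O$ is a focus, and
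\emph{we fix $\gamma$ to be the innermost limit cycle around $O$}. All
orbits in $\Omega\setminus\{O\}$ are then spirals. Therefore no curve
meets $\Omega\setminus\{O\}$, and $X$ has no rational first integral.

We write $\langle\cdot\rangle$ for the time average along $\gamma$,
and $m=(\langle x\rangle,\langle y\rangle)\in\Omega$. Then $\langle
K\rangle=K(m)$ for every affine function $K$. The values of
$\log\Pi'$ at $O$ and at $\gamma$ are positive multiples of $T(O)$ and
$T(m)$. As there are no fixed points in between,
\begin{equation}\label{alt}
T(O)\,T(m)\le0 .
\end{equation}

Let $f$ be invariant and square-free. At the points of each component
of $f=0$ we have $df=h\,\omega$, where $h$ is a non-zero rational
function on that component. Since $L_X\omega=T\omega$, and
$L_Xdf=K_f\,df$ at these points,
\begin{equation}\label{h}
Xh=(K_f-T)\,h .
\end{equation}
If $f$ is real, averaging $X\log|f|$ or $X\log|h|$ gives the known
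identities (see~\cite{GiaGra})
\begin{equation}\label{mean}
K_f(m)=0\ \text{ if }\gamma\not\subset\{f=0\},\qquad
K_f(m)=T(m)\ \text{ if }\gamma\subset\{f=0\}.
\end{equation}

Next we recall the local theory; see~\cite{CGG,IY}. Let $Y$ be a
holomorphic vector field with an isolated zero $p$ and eigenvalues
$\lambda,\mu$. A \emph{branch} is an irreducible invariant analytic
germ of curve at $p$. We call $p$ \emph{dicritical} if $\lambda/\mu$
is a positive rational number and $Y$ is analytically conjugate to a
diagonal linear field.
\begin{enumerate}[(L1)]
\item If $Y\phi=k\phi$, with $k$ and $\phi\not\equiv0$ holomorphic,
then $k(p)\in\Z\lambda+\Z\mu$.
\item If $p$ is not dicritical and $(\lambda,\mu)\ne(0,0)$, there are
at most two branches. They are smooth and tangent to different
eigendirections. A branch tangent to the eigendirection of $\lambda$
has $k(p)=\mu$, and vice versa.
\end{enumerate}
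Suppose in (L2) that $Y$ and $p$ are real. If the eigenvalues are
real, each branch is its own conjugate, so \emph{only real curves pass
through $p$}. If they are not real, there are two conjugate branches.

\begin{lemma}\label{l:loc}
Let $G$ be meromorphic at $p$, with $YG$ holomorphic.
\begin{enumerate}[(i)]
\item If $p$ is dicritical, then $(YG)(p)=0$.
\item Suppose that $\lambda/\mu$ is negative or non-real, and take
coordinates with
$Y=u(\lambda+\cdots)\partial_u+v(\mu+\cdots)\partial_v$. If $G$ has a
pole of order $j\ge1$ along $u=0$, then $(u^jG)|_{u=0}$ has order
$j\lambda/\mu$ at $v=0$. Hence $G$ is holomorphic if
$\lambda/\mu\notin\R$. It is also holomorphic if $\lambda/\mu<0$ and
it has poles on at most one branch.
\end{enumerate}
\end{lemma}

\begin{proof}
The poles of $G$ are invariant. In (i), the flow of $Y$ in a suitable
complex time direction is a circle action with positive weights. The
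average of $YG$ over a generic orbit is zero, and it equals $(YG)(p)$
because $YG$ is holomorphic. In (ii), put $c(v)=(u^jG)|_{u=0}$. The
coefficient of $u^{-j}$ in $YG$ gives
$v(\mu+\cdots)c'=j(\lambda+\cdots)c$.
\end{proof}

We turn to infinity. Let $X_2=(P_2,Q_2)$ be the quadratic part of $X$,
and let $R=xQ_2-yP_2$. Notice that
\begin{equation}\label{R}
\text{\it a quadratic system with $R\equiv0$ has no limit cycles.}
\end{equation}
Indeed, in suitable polar coordinates at $O$ we would have $\varphi'$
constant and $(1/r)'=c_0/r+c_1\cos\varphi+c_2\sin\varphi$. Averaging
along $\gamma$ gives $c_0=0$, and then $O$ is a center.

Thus the line at infinity $L=\{z=0\}$ is invariant for the local
holomorphic field $zX$, and the zeros of $zX$ on $L$ are the roots $q$
of $R$. We call them \emph{infinite points}, and we keep the name
critical points for those in $\C^2$. Represent $q$ by a vector, let
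$\ell_q$ be a linear form vanishing on it, and define
\[
X_2\ell_q=\kappa_q\ell_q,\qquad X_2(q)=\rho_q\,q,\qquad
\sigma_q=\rho_q-\kappa_q(q).
\]
Up to a common factor, the eigenvalues of $zX$ at $q$ are $\rho_q$ and
$\sigma_q$, and $\sigma_q=0$ exactly when $q$ is a multiple root.

We write $\widehat K$ for the linear part of an affine function $K$.
If $f$ is invariant of degree $n$, its leading form is invariant for
$X_2$, so it is a multiple of $\prod\ell_q^{n_q}$ for some integers
$n_q=n_q(f)\ge0$. Also $X_2R=\widehat TR$, so $\widehat T$ is the sum
of the $\kappa_q$ over the three roots of $R$. Therefore
\begin{equation}\label{inf}
\widehat K_f=\sum_q n_q\kappa_q,\qquad
\widehat K_f(q)=n\rho_q-n_q\sigma_q,\qquad
\widehat T(q)=3\rho_q-\sigma_q .
\end{equation}
If (L2) applies at $q$, one of the branches is $L$. Then at most one
curve passes through $q$, and it has $n_q=1$.

Let $q$ be a real infinite point, and take $q=(0,1)$. Then $P$ has
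degree one in $y$, since it cannot depend only on $x$. After a real
affine change, either
\begin{equation}\label{N1}
x'=xy-\varepsilon,\qquad y'=Ay^2+Bxy+Cx^2+\cdots,\qquad
\varepsilon\in\{0,1\},
\end{equation}
or
\begin{equation}\label{N2}
x'=y+cx^2,\qquad y'=Ay^2+Bxy+Cx^2+\cdots,\qquad O=(0,0),
\end{equation}
where the dots are affine terms. For \eqref{N1},
\[
R=x\big((A-1)y^2+Bxy+Cx^2\big),\qquad \widehat T=(1+2A)y+Bx,
\]
and $\kappa_q=y$, $\rho_q=A$, $\sigma_q=A-1$. For \eqref{N2},
$\kappa_q=cx$, and the linear part of $zX$ at $q$ is a non-diagonal
Jordan block with eigenvalue $-A$. Hence \emph{a real dicritical
infinite point gives \eqref{N1} with $A(A-1)>0$}.

Both eigenvalues at an infinite point vanish only for \eqref{N2} with
$A=0$. We call this the \emph{Li\'enard case}. There $T$ and all the
cofactors depend only on $x$, by~\eqref{inf}. Finally, let $I$ be the
sum of the indices of the real critical points.

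\begin{lemma}\label{l:inf}
\begin{enumerate}[(i)]
\item For \eqref{N1}, $I=0$ if $AC>0$, $I=2$ if $A>0>C$, and $I=-2$ if
$A<0<C$. If $A>1$ and $C<0$, the two infinite points other than $q$
are real hyperbolic saddles.
\item Let $q_2$ be a non-real infinite point. Then $\kappa_{q_2}$ is
not real. For \eqref{N1}, $\rho_{q_2}/\sigma_{q_2}$ is real if and
only if $B=0$. For \eqref{N2}, $q_2$ is not dicritical.
\item Outside the Li\'enard case, if $I\ge1$ then at most one real
infinite point is dicritical.
\item For \eqref{N1}, let the real function $K=ky+k_0$ vanish at a
real critical point $p\ne O$. Then
$\operatorname{sign}K(m)=\operatorname{sign}K(O)$.
\item $m\ne O$.
\end{enumerate}
\end{lemma}

\begin{proof}
At an infinite point $(1,u)$ we have $\rho=P_2(1,u)$ and
$\sigma=-\partial_uR(1,u)$.

(i) When $AC\ne0$, $I$ is the index of $X_2$, which is that of
$(xy,Ay^2+Cx^2)$. If $A>1$ and $C<0$, the roots $u_2,u_3$ of $R(1,u)$
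have opposite signs. At $u_2$ we get
$\rho\sigma=-(A-1)u_2(u_2-u_3)<0$, and similarly at $u_3$.

(ii) Here $R(1,u)$ is a real quadratic polynomial with non-real roots,
so $\sigma_{q_2}$ is purely imaginary. Moreover $\rho_{q_2}=u_2$
for~\eqref{N1} and $\rho_{q_2}=c$ for~\eqref{N2}. Finally,
$\kappa_{q_2}-\bar\kappa_{q_2}=X_2\log(\ell_{q_2}/\bar\ell_{q_2})$ is
a non-zero multiple of $R/(\ell_{q_2}\bar\ell_{q_2})$.

(iii) By the Poincar\'e-Hopf theorem, the indices of the real infinite
points add up to $1-I\le0$. There are at most three such points. Each
has a non-zero eigenvalue, and so has index at least $-1$. The
dicritical ones have index $1$.

(iv) The cycle does not meet $x=0$, and $y=X\log|x|+\varepsilon/x$.
Hence $K(m)=k\varepsilon\langle1/x\rangle+k_0$ and
$K(O)=k\varepsilon/x(O)+k_0$. These numbers agree if $\varepsilon=0$.
If $\varepsilon=1$, then $k_0=-k/x(p)$. The only contact point of the
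line $x=x(p)$ is $p$, so by \eqref{contact} the function $1/x-1/x(p)$
has constant sign on $\Omega$.

(v) Suppose that $m=O$. We first find an invariant line, as was done
by another argument in~\cite{CL}. With the origin at $O$, averaging
gives $\langle P_2\rangle=\langle Q_2\rangle=0$. So if a real infinite
point gives \eqref{N2}, then $c=0$ and $Q_2$ is indefinite. In that
case $R=xQ_2$ has another real root $q'$, and $X_2\ell_{q'}$ is a
non-zero multiple of $Q_2$, so $q'$ gives~\eqref{N1}. Thus we may
assume~\eqref{N1}. Now $m=O$ implies
$\varepsilon\langle1/x\rangle=\varepsilon/\langle x\rangle$, and
Jensen's inequality gives $\varepsilon=0$. So the line $x=0$ is
invariant. A limit cycle of a quadratic system with a real invariant
line is hyperbolic~\cite{Cop89}. Hence $T(O)=T(m)\ne0$,
against~\eqref{alt}.
\end{proof}

Part (ii) of the next lemma is a version of the known relation between
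inverse integrating factors and return maps; see~\cite{GLV,GGG,CL}.

\begin{lemma}\label{l:ret}
Let $\eta$ be a real Darboux form whose residues along the curves
through $O$ are real.
\begin{enumerate}[(i)]
\item If $\eta(X)=0$, then $\eta=0$.
\item If $\eta(X)=T$, then $\gamma$ and the two branches at $O$ lie on
curves along which $\eta$ has simple poles with positive integer
residues. The residue along $\gamma$ is $1$ only if $T(m)\ne0$. The
residue at $O$ is $1$ only if $T(O)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\eta$ as in \eqref{eta}, with $G$ real. It is analytic on
$\Omega\setminus\{O\}$. Its period around $O$ is $\pm2\pi
i(\alpha-\bar\alpha)$, where $\alpha,\bar\alpha$ are the residues,
possibly zero, along the two branches at $O$. So $\eta=dH$ on
$\Omega\setminus\{O\}$. Let $\Sigma$ be a generic segment from $O$ to
$\gamma$, and let $s$ be the distance to one of its ends.

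(i) We have $H\circ\Pi=H$ on $\Sigma$, and $\Pi(s)\ne s$ for small
$s>0$. Since $dH/ds$ is rational, $H$ is constant.

(ii) The form $e^{-H}\omega$ is closed, so its restriction to $\Sigma$
is preserved by $\Pi$. This restriction is $\pm s^{-\beta}e^{M(s)}ds$,
with $M$ meromorphic at $0$. At the end on $\gamma$, $\beta$ is the
residue along $\gamma$, or $0$ if there is none. At $O$,
$\beta=2\alpha-1$. Thus
\[
M(\Pi(s))-M(s)=\beta\log(\Pi(s)/s)-\log\Pi'(s).
\]
Let $k\ge1$ be the order of $\Pi(s)-s$ at $0$. If $M$ had a pole of
order $j$, the left-hand side would have order $k-j-1$, whereas the
right-hand side is $O(s^{k-1})$. So $M$ has no pole, the left-hand
side is $O(s^k)$, and the terms of order $k-1$ give $\beta=k$. At a
focus $k$ is odd. This proves the statements on the residues.

It also shows that $G|_\Sigma$ has no pole at either end. Hence $G$
has no pole along $\gamma$. Suppose that $G$ has a pole of order $j$
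along one branch at $O$, and so along both. The eigenvalues at $O$ are
distinct and have the same modulus. By Lemma~\ref{l:loc}(ii) their
ratio is $-1$, and $(uv)^jG$ does not vanish at $O$. Then $G|_\Sigma$
has a pole at $O$, a contradiction.
\end{proof}

\subsection{Non-real residues at the focus}

The cubic example of the introduction has an integrating factor that
is multivalued around the origin. We show that this cannot happen in
degree two.

\begin{proposition}\label{p:real}
If $\eta$ is a real Darboux form with cofactor $T$, then its residues
along the curves through $O$ are real.
\end{proposition}

\begin{proof}
Assume the contrary, and write $\eta$ as in \eqref{eta}. Conjugate
curves have conjugate residues. Let $F$ be the product of the $f_j$
with $\im\alpha_j>0$. Then $F$ and $\bar F$ are coprime, and each
contains one of the two branches at $O$. Consider the real affine
functions
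\[
K=K_F+\bar K_F,\qquad S=T-K,\qquad
\Theta=\frac1{2i}\sum_j(\im\alpha_j)K_{f_j}.
\]
By (L2) and \eqref{mean}, $S(O)=0$, $\Theta(O)\ne0$ and $K(m)=0$. We
need four facts.

\smallskip

(a) \emph{$K$ is not constant.} Otherwise $K=0$, and $F\bar F$ would
be a first integral.

(b) \emph{$S\ne0$. If $S=\nu K_g$, where $g$ is real, invariant,
square-free and coprime with $F\bar F$, then $\nu\ge1$ and $\deg
g\ge2$.} To see this, apply Lemma~\ref{l:ret}(ii) to $d\log(F\bar F)$
or to $d\log(F\bar F)+\nu\,d\log g$. The cycle $\gamma$ lies neither
on a non-real curve nor on a line.

(c) \emph{If $\widehat S$ is a multiple of $\kappa_q$ for a real
infinite point $q$, then $S$ vanishes at no real critical point other
than $O$.} For \eqref{N2}, $S$ is a multiple of $x$, and a critical
point is determined by its $x$ coordinate. For \eqref{N1}, $S$ is a
multiple of $y-y(O)$. If $\varepsilon=1$, a critical point is
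determined by its $y$ coordinate. If $\varepsilon=0$, then $y(O)=0$
and $S$ is a multiple of the cofactor of the line $x=0$, against (b).

(d) \emph{$\Theta$ vanishes at the real critical points with real
eigenvalues and at the dicritical critical points. If a non-real
infinite point is dicritical, then $\Theta$ is constant.} The first
assertion follows from (L1). At a dicritical critical point $p$,
Lemma~\ref{l:loc}(i) gives $T(p)=\sum\alpha_jK_{f_j}(p)$. The numbers
$T(p)$ and $K_{f_j}(p)$ are real multiples of one eigenvalue. Dividing
by it and taking imaginary parts, we get $\Theta(p)=0$. At a
dicritical infinite point $q_2$, the same argument with $zX$
and~\eqref{inf} gives $\widehat\Theta(q_2)=0$. If $q_2$ is not real,
this forces $\widehat\Theta=0$.

\medskip

\noindent{\bf Case 1: $\Theta$ is not constant.} By \eqref{inf}, $F$
passes through a non-real infinite point $q_2$, which is not
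dicritical by (d). So $n_{q_2}(F\bar F)=n_{\bar q_2}(F\bar F)=1$, and
no other curve passes through these two points. Let $q$ be the real
infinite point and let $n=n_q(F)$. Then
\[
\widehat S=(1-2n)\kappa_q,
\]
and (c) applies.

If $n>0$, a non-real curve passes through $q$, so $q$ is dicritical.
We have \eqref{N1} with $A(A-1)>0$, and $(A-1)C>0$ because $R$ has
non-real roots. So $I=0$, and there is a real critical point $p$ of
negative index. Its Jacobian determinant is not positive. Hence either
both eigenvalues at $p$ vanish, or only real curves pass through $p$.
In both cases
\begin{equation}\label{p}
K_f(p)=0\quad\text{for every non-real curve } f.
\end{equation}

If $n=0$, then $F$ has degree one. In the complex coordinate $w=F$ the
system is
\begin{equation}\label{w}
w'=w(\lambda+aw+b\bar w),
\end{equation}
with $S=aw+\bar a\bar w$, $\rho_{q_2}=\bar a$ and
$\sigma_{q_2}=\bar a-b\ne0$.

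\smallskip

\noindent\emph{Case 1.1: $\rho_{q_2}/\sigma_{q_2}$ is real.} If $n>0$,
then $B=0$, so $K=ky+k_0$, with $k\ne0$ by (a). As $K(p)=K(m)=0$,
Lemma~\ref{l:inf}(iv) gives $K(O)=0$. Hence $y(p)=y(O)$ and $S(p)=0$,
against (c).

If $n=0$, then $ab\in\R$, and after a rotation $a$ and $b$ are real.
The cycle is the graph of a periodic solution $r(\varphi)$ of
\[
\frac{dr}{d\varphi}=
\frac{r\,(\re\lambda+(a+b)r\cos\varphi)}{\im\lambda+(a-b)r\sin\varphi},
\]
and the denominator does not vanish on it. The periodic function
$r(\varphi)-r(\pi-\varphi)$ has zeros. At each of them its derivative
is $2r\re\lambda$ divided by that denominator. These derivatives
cannot all have the same strict sign, so $\re\lambda=0$. Then the
equation is invariant under $\varphi\mapsto\pi-\varphi$ and $O$ is a
center, a contradiction.

\smallskip

\noindent\emph{Case 1.2: $\rho_{q_2}/\sigma_{q_2}$ is not real.} We
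claim that $F$ is irreducible and that $F,\bar F$ are the only curves.
If a factor $f$ of $F$ missed $q_2$, then $n>0$ and $\widehat
K_f=(\deg f)y$. By \eqref{p}, $K_f$ would be real, and $f/\bar f$
would be a first integral. Now suppose that there is another curve.
Let $g$ be that curve if it is real, and its product with its
conjugate otherwise. Then $K_g(O)=0$ and $\widehat K_g=(\deg
g)\kappa_q$. So $S=\nu K_g$ with $\nu=(1-2n)/\deg g$, against (b).

Hence the poles of $G$ in the projective plane lie on $F$, $\bar F$
and $L$. By Lemma~\ref{l:loc}(ii), $G$ is holomorphic at $q_2$ and
$\bar q_2$, so it is constant. Therefore $T$ and $S$ are linear
combinations of $K_F$ and $\bar K_F$. By (c), $K_F$ vanishes at no
real critical point other than $O$. In view of \eqref{p}, $n=0$. In
\eqref{w} we must have $|a|=|b|$, since otherwise $K_F=\lambda+aw+b\bar
w$ has a zero in the real plane, and this zero is such a critical
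point. Then $\widehat K_F$ and its conjugate are proportional, so
$aw+\bar a\bar w$ is a multiple of $aw+b\bar w$. As $a\ne0$, we get
$b=\bar a$, a contradiction.

\medskip

\noindent{\bf Case 2: $\Theta$ is constant.} Now $\Theta$ has no
zeros, so every critical point lies on $F\bar F=0$. By (d), none is
dicritical, and the real ones have non-real eigenvalues. At each real
one, $F$ and $\bar F$ cross transversally and $S$ vanishes. As
$S\ne0$, there are at most two of them.

A non-real critical point $p_2$ is simple. Exactly one branch of
$F\bar F$ passes through it, because otherwise $S$ would vanish at
$O$, $p_2$ and $\bar p_2$. Distinct curves only meet at critical
points, so we conclude that
\begin{equation}\label{I}
\text{\it the intersection number of $F$ and $\bar F$ in $\C^2$ is
$I\in\{1,2\}$.}
\end{equation}

\smallskip

\noindent\emph{Case 2.1: the Li\'enard case.} In the coordinates $x$
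and $v=P$, the system is $x'=v$, $v'=T(x)v-\psi(x)$, with
$\deg\psi\le3$ and $\psi(0)=0$. Every real zero of $\psi$ has
$\psi'>0$, so $0$ is the only one. If $\psi$ is linear, then $S$ is a
multiple of $Xv$. For a suitable real $c_1$ the form $d\log(F\bar
F)+c_1\,dv$ then contradicts Lemma~\ref{l:ret}(ii). Hence
\[
\psi=\psi_3\,x(x-\xi)(x-\bar\xi),\qquad \psi_3\ne0,\quad\xi\notin\R,
\]
and we may assume that $F$ passes through $(\xi,0)$ and not through
$(\bar\xi,0)$.

Thus $K_F=k(x-\bar\xi)$ with $k\ne0$. At $x=0$ and $x=\xi$ the value
of $K_F$ is an eigenvalue, that is, $K_F(T-K_F)=\psi'$ there. This
gives $T-K_F=a(2x-\xi)$, with $a=\psi_3/k$. It follows that
$v-ax(x-\xi)$ is invariant with cofactor $K_F$. There is no rational
first integral, so this polynomial is $F$ up to a constant, and $F$ is
irreducible. Since $\Theta$ is constant, $k$ and $a$ are real. Since
$T(0)=-k\bar\xi-a\xi$ is real, $k=a$. With $u=v-ax^2$ the system
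becomes
\[
x'=u+ax^2,\qquad u'=-a^2|\xi|^2x-2a(\re\xi)u+axu,
\]
which contradicts \eqref{R}.

From now on we are not in the Li\'enard case.

\smallskip

\noindent\emph{Case 2.2: $F$ passes through a non-real infinite point
$q_2$.} This point is dicritical, since otherwise $\widehat\Theta$
would be a non-zero multiple of $\kappa_{q_2}-\bar\kappa_{q_2}$. By
Lemma~\ref{l:inf}(ii), the real infinite point $q$ gives \eqref{N1}
with $B=0$ and $C\ne0$. So $\kappa_{q_2}+\bar\kappa_{q_2}=2Ay$, and
$\widehat K,\widehat S$ are multiples of $y$. If $A\ne0$, then $I$ is
even. So $S$ vanishes at two real critical points, against (c). If
$A=0$, then $q$ is not dicritical and $F$ misses it. So $\widehat
K=0$, against (a).

\smallskip

\noindent\emph{Case 2.3: all the infinite points of $F$ are real.}
They must be dicritical, so by Lemma~\ref{l:inf}(iii) there is only
one, $q$. In the coordinates \eqref{N1}, the leading form of $F$ is a
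multiple of $x^n$, and $K_F=ny+k_0$. Here $k_0\notin\R$, because
$K_F(O)\notin\R$.

Let $a_d(x)y^d$ be the term of $F$ of highest degree in $y$. We have
$d\ge1$, since no non-real vertical line is invariant. The terms in
$y^{d+1}$ of $XF=K_FF$ give $xa_d'=(n-dA)a_d$. So $a_d$ is a multiple
of $x^e$, where $n=e+dA$. From $e+d<n$ we get $n\ge A>1$.

On each branch of $F=0$ at infinity, $y\to\infty$ and $x/y\to0$.
Therefore
\[
\frac{d\log\bar F}{d\log y}=\frac{y\,\bar K_F}{Q}\longrightarrow\frac nA .
\]
The poles of $y$ on $F=0$ have total order $n$, so those of $\bar F$
have total order $n^2/A$. This is also its number of zeros, and
\eqref{I} gives
\[
2\ge I=n^2/A\ge n>1 .
\]
Hence $I=n=A=2$, $d=1$ and $e=0$. We may write $F=y-\phi(x)$, with
$\deg\phi=2$. Putting $y=0$ in $XF=K_FF$ gives
$Q(x,0)+\varepsilon\phi'=-k_0\phi$, so $C\ne0$. By
Lemma~\ref{l:inf}(i), $C<0$ and the other two infinite points are
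hyperbolic saddles.

We have $\widehat S=y+Bx$, and $S$ vanishes at both real critical
points, so $B\ne0$ by~(c). There are no curves other than $F$ and
$\bar F$. Indeed, a polynomial $g$ as in (b) would miss both real
critical points, so $K_g$ would be a multiple of $S$. By \eqref{inf},
the coefficient of $y$ in $K_g$ is $2\deg g-n_q(g)\ge\deg g$. So
$S=\nu K_g$ with $\nu\le1/\deg g$, against (b).

Near the two saddles, $G$ can therefore have poles only on $L$. By
Lemma~\ref{l:loc}(ii) it is holomorphic there, so $zXG$ vanishes at
both saddles and $XG$ is constant. Then \eqref{eta} shows that
$\widehat T$ is a multiple of $\widehat K_F=2y$. This contradicts
$B\ne0$ and ends the proof.
\end{proof}

\subsection{End of the proof}

We will use the following theorem of Weil and Kodaira~\cite{Wei,Kod}.
On a smooth complex projective surface, a divisor $\sum r_jD_j$ with
complex coefficients is the residue divisor of a closed meromorphic
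$1$-form if and only if its class in $H^2(\cdot,\C)$ is zero. In that
case the form can be chosen \emph{logarithmic}. This means that it is
locally the sum of $\sum r_j\,d\phi_j/\phi_j$ and a holomorphic form,
where $\phi_j$ is a local equation of $D_j$.

\begin{proof}[Proof of Theorem~\ref{t:cof}]
Assume that a Darboux form $\eta$ has cofactor $T$. Replacing it by
$(\eta+\bar\eta)/2$, we may suppose that it is real.

\smallskip

\noindent\emph{Step 1: the shape of $\eta$.} If $\theta$ is a real
Darboux form with zero cofactor, Proposition~\ref{p:real} applies to
$\eta$ and to $\eta+\theta$. So $\theta=0$, by Lemma~\ref{l:ret}(i).
Taking real and imaginary parts, we see that \emph{a Darboux form is
determined by its cofactor}. In particular $\eta\ne dV/V$ for every
polynomial $V$, since otherwise $\omega/V$ would be a Darboux form
with zero cofactor.

Let $f$ be the product of the distinct curves that contain $O$ or
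$\gamma$. It is real. By Proposition~\ref{p:real} and
Lemma~\ref{l:ret}(ii), $f$ vanishes at $O$ and on $\gamma$, and
$\eta=dV/V+\eta_0$. Here $V$ is a real polynomial with the same
irreducible factors as $f$, and $\eta_0\ne0$ has no poles on
$\overline\Omega$. Put
\[
K=K_f,\qquad S=T-K .
\]
By (L2) and \eqref{mean}, $S$ vanishes at $O$ and at $m$. So does the
cofactor of any Darboux form without poles on $\overline\Omega$,
because such a form is exact there. By Lemma~\ref{l:inf}(v), the
affine functions vanishing at $O$ and $m$ form a space of dimension
one. Hence $\eta-df/f$, which has cofactor $S$, is a multiple of
$\eta_0$. So the residues of $\eta$ along $f=0$ are all $1$,
$\eta_0=\eta-df/f$, and $S\ne0$. By Lemma~\ref{l:ret}(ii)
and~\eqref{alt},
\begin{equation}\label{sign}
K(O)K(m)=T(O)T(m)<0 .
\end{equation}

By \eqref{h}, $\eta_0$ restricts to $-dh/h$ on each component of
$f=0$. On the component that contains $\gamma$ this restriction is not
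zero, since $S$ does not vanish identically on $\gamma$. So it has
non-zero residues, and $\eta_0$ is not the differential of a
polynomial. Thus $\eta_0$ has a polar curve $g$. By the same dimension
argument, $dg/g$ is a multiple of $\eta_0$. We conclude that $g$ is
real and that, for a real $\nu$,
\[
\eta=\frac{df}f+\nu\frac{dg}g,\qquad T=K+\nu K_g .
\]
Moreover $hg^\nu$ is constant on each component of $f=0$. So
\begin{equation}\label{ord}
\nu\cdot\operatorname{ord}(g)\in\Z\quad
\text{on every branch of $f=0$, finite or at infinity.}
\end{equation}
As $g$ is not constant on $\gamma$, $\nu$ is rational. It is not an
integer, since otherwise $\omega/(fg^\nu)$ would be a Darboux form
with zero cofactor. Let $N$ be the denominator of $\nu$, and let
$\delta\in(0,1)$ be its fractional part.

The line $S=0$ joins $O$ and $m$. By \eqref{sign},
\begin{equation}\label{base}
\text{\it the lines $K=0$ and $S=0$ cross transversally at a point of
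$\Omega\setminus\{O\}$.}
\end{equation}
In particular we are not in the Li\'enard case.

\smallskip

\noindent\emph{Step 2: conjugating the residues.} We claim:
\begin{enumerate}[(i)]
\item every real critical point with real eigenvalues lies on $g=0$;
\item every real infinite point of $f=0$ is dicritical.
\end{enumerate}

Let $Z$ be the minimal resolution of the normalization of
$\C\mathbb P^2$ in the field $\C(x,y,g^{1/N})$. The group $\Z/N\Z$
acts on $Z$. The form $\theta=\omega/(fg^\nu)$ is closed and
meromorphic on $Z$. Its residue divisor $\sum r_jD_j$ has class zero,
and so $\sum\bar r_jD_j$ also has class zero. Let $\theta_1$ and
$\theta_2$ be logarithmic forms with these two residue divisors.
Projecting onto eigenspaces of the group, we may assume that
$\theta_1$ transforms like $g^{-\nu}$ and $\theta_2$ like $g^\nu$.
Then
\[
\theta_1(X)=b_1g^{1-\delta},\qquad \theta_2(X)=b_2g^{\delta},\qquad
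b_1,b_2\in\C(x,y).
\]

Outside a finite subset of $\C^2$, the field $X$ lifts to a
holomorphic field on $Z$ tangent to the $D_j$, because $f$ and $g$ are
invariant. So both functions are holomorphic there, and $b_1,b_2$ are
polynomials. Over a generic point of $L$ the same is true for $zX$, so
both functions grow at most linearly. Hence $b_1,b_2$ are constants,
and $\delta\deg g\le1$ if $b_2\ne0$.

The covering is unramified over $O$. Let $\lambda,\bar\lambda$ be the
eigenvalues at $O$, and take coordinates $u,v$ as in
Lemma~\ref{l:loc}(ii) at a point over $O$. The residues of $\theta$
along $u=0$ and $v=0$ are $c\bar\lambda$ and $-c\lambda$, for some
$c\ne0$. So at this point
\[
\theta_1(X)=0,\qquad \theta_2(X)=\bar c\,(\lambda^2-\bar\lambda^2).
\]
The last number is not zero, because $T(O)\ne0$. Thus $b_1=0$ and
$b_2\ne0$.

Let $p$ be a real critical point with real eigenvalues and $g(p)\ne0$.
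Near a point over $p$, $\theta_1$ and $\theta_2$ have conjugate
residues along each branch. By (L1), the cofactors of these branches
are real at $p$. So the values of $\theta_1(X)$ and $\theta_2(X)$ at
that point are conjugate. The first is zero and the second is not.
This proves (i).

Suppose that $f=0$ passes through a real infinite point $q$ that is
not dicritical. Then $n_q(f)=1$ and $n_q(g)=0$, so \eqref{ord} gives
$\nu\deg g\in\Z$. Hence the covering is unramified over $q$, and
$\delta\deg g=1$. So $\theta_2(zX)=b_2(z^{\deg g}g)^\delta$ does not
vanish over $q$. The previous argument, applied to $zX$, gives a
contradiction. This proves (ii).

\smallskip

\noindent\emph{Step 3: the critical points.} Let $p\ne O$ be a
critical point. By \eqref{base}, $K(p)$ and $K_g(p)$ are not both
zero. So some eigenvalue at $p$ is not zero, by (L1). If $p$ is not
dicritical, it does not lie on both $f=0$ and $g=0$. Indeed, by (L2)
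the order of $g$ on the branch of $f$ would be one, and \eqref{ord}
would give $\nu\in\Z$.

Suppose that $p$ is not real. By \eqref{contact}, the real line
through $p$ and $\bar p$ misses $\Omega$. So by \eqref{base} no
non-trivial real combination of $K$ and $K_g$ vanishes at $p$. Then
$p$ lies on $f=0$ and on $g=0$, and by (L1) its eigenvalue ratio is
not real. We have just excluded this. Hence all the critical points
are real.

Suppose that $p$ has eigenvalues $\lambda\ne0$ and $0$. By Step 2 it
lies on $g=0$, and so not on $f=0$. Then $\lambda=T(p)=\nu
K_g(p)\in\{0,\nu\lambda\}$, which is impossible. Hence all the
critical points are simple. In the same way, every saddle lies on
$g=0$ and not on $f=0$, so $K$ vanishes at it. The line $K=0$ has a
simple contact point in $\Omega$, so it contains at most one critical
point outside $\Omega$. Thus there is at most one saddle.

\smallskip

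\noindent\emph{Step 4: comparison with infinity.} We claim that
$\rho_q\ne0$ at every infinite point. If $q$ is not real, then
$\widehat K(q)$ and $\widehat K_g(q)$ are linearly independent over
$\R$, by \eqref{base}. By \eqref{inf}, so are $\rho_q$ and $\sigma_q$.
In particular such a point is not dicritical. If $q$ is real and
$\rho_q=0$, then $\sigma_q\ne0$ and $q$ is not dicritical. So
$n_q(f)=0$ by Step 2, and $n_q(g)\le1$. But \eqref{inf} gives
$1=n_q(f)+\nu n_q(g)$, which is impossible.

Therefore $P_2$ and $Q_2$ are coprime. By Bezout's theorem there are
four critical points, and $I$ is the index of $X_2$, so $I\le2$. By
Step 3 there is exactly one saddle $p$, and $I=2$.

The curve $f=0$ contains $\gamma$ and $O$, so $\deg f\ge3$. The
non-real infinite points contribute at most two to this degree. Hence
$f=0$ passes through a real infinite point $q$, which is dicritical by
Step 2. We get \eqref{N1} with $A(A-1)>0$ and $C\ne0$. As $I=2$,
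Lemma~\ref{l:inf}(i) gives $A>1$ and $C<0$, and the other two infinite
points are real saddles. By Step 2, $f=0$ misses them. So
\[
K=(\deg f)\,y+k_0,\qquad K(p)=0 .
\]
By Lemma~\ref{l:inf}(iv), $K(O)$ and $K(m)$ have the same sign. This
contradicts \eqref{sign} and proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} R. Benterki and J. Llibre, \emph{Polynomial differential
systems with explicit non-algebraic limit cycles}, Electron. J.
Differential Equations \textbf{2012} (2012), No. 78, 1--6.

\bibitem{CL} C. Cao and J. Llibre, \emph{Nested algebraic limit cycles
on distinct irreducible curves in quadratic systems}, arXiv:2611.40184
(2026).

\bibitem{CGG} J. Chavarriga, H. Giacomini and M. Grau, \emph{Necessary
conditions for the existence of invariant algebraic curves for planar
polynomial systems}, Bull. Sci. Math. \textbf{129} (2005), 99--126.

\bibitem{CGG2} J. Chavarriga, H. Giacomini and M. Grau,
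\emph{Quadratic systems with an algebraic limit cycle of degree two or
four do not have a Liouvillian first integral}, in EQUADIFF 2003,
World Scientific (2005).

\bibitem{Chr} C. Christopher, \emph{Liouvillian first integrals of
second order polynomial differential equations}, Electron. J.
Differential Equations \textbf{1999} (1999), No. 49, 1--7.

\bibitem{CFL} B. Coll, A. Ferragut and J. Llibre, \emph{Polynomial
inverse integrating factors for quadratic differential systems},
Nonlinear Anal. \textbf{73} (2010), 881--914.

\bibitem{Cop66} W. A. Coppel, \emph{A survey of quadratic systems}, J.
Differential Equations \textbf{2} (1966), 293--304.

\bibitem{Cop89} W. A. Coppel, \emph{Some quadratic systems with at
most one limit cycle}, Dynamics Reported \textbf{2} (1989), 61--88.

\bibitem{GGG} I. A. Garc\'{\i}a, H. Giacomini and M. Grau, \emph{The
inverse integrating factor and the Poincar\'e map}, Trans. Amer. Math.
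Soc. \textbf{362} (2010), 3591--3612.

\bibitem{GG} A. Gasull and H. Giacomini, \emph{Explicit traveling
waves and invariant algebraic curves}, arXiv preprint (2013);
Nonlinearity \textbf{28} (2015), 1597--1606.

\bibitem{GG23} A. Gasull and H. Giacomini, \emph{Number of limit
cycles for planar systems with invariant algebraic curves}, Qual.
Theory Dyn. Syst. \textbf{22} (2023); arXiv:2210.15803.

\bibitem{GGT} A. Gasull, H. Giacomini and J. Torregrosa,
\emph{Explicit non-algebraic limit cycles for polynomial systems}, J.
Comput. Appl. Math. \textbf{200} (2007), 448--457.

\bibitem{GiaGra} H. Giacomini and M. Grau, \emph{On the stability of
limit cycles for planar differential systems}, J. Differential
Equations \textbf{213} (2005), 368--388.

\bibitem{GLV} H. Giacomini, J. Llibre and M. Viano, \emph{On the
nonexistence, existence and uniqueness of limit cycles}, Nonlinearity
\textbf{9} (1996), 501--516.

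\bibitem{GinGra} J. Gin\'e and M. Grau, \emph{Coexistence of algebraic
and non-algebraic limit cycles, explicitly given, using Riccati
equations}, Nonlinearity \textbf{19} (2006), 1939--1950.

\bibitem{IY} Y. Ilyashenko and S. Yakovenko, \emph{Lectures on
Analytic Differential Equations}, Graduate Studies in Mathematics
\textbf{86}, American Mathematical Society (2008).

\bibitem{Kod} K. Kodaira, \emph{Green's forms and meromorphic
functions on compact analytic varieties}, Canad. J. Math. \textbf{3}
(1951), 108--128.

\bibitem{LV} J. Llibre and C. Valls, \emph{Liouvillian and analytic
integrability of the quadratic vector fields having an invariant
ellipse}, Acta Math. Sin. (Engl. Ser.) \textbf{30} (2014), 453--466.

\bibitem{LZ} J. Llibre and X. Zhang, \emph{A survey on algebraic and
explicit non-algebraic limit cycles in planar differential systems},
Expo. Math. \textbf{39} (2021), 48--61.

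\bibitem{Oda} K. Odani, \emph{The limit cycle of the van der Pol
equation is not algebraic}, J. Differential Equations \textbf{115}
(1995), 146--152.

\bibitem{Sin} M. F. Singer, \emph{Liouvillian first integrals of
differential equations}, Trans. Amer. Math. Soc. \textbf{333} (1992),
673--688.

\bibitem{Wei} A. Weil, \emph{Sur la th\'eorie des formes
diff\'erentielles attach\'ees \`a une vari\'et\'e analytique
complexe}, Comment. Math. Helv. \textbf{20} (1947), 110--116.

\end{thebibliography}
\end{document}
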